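# Shifting for subspaces: rainbow and Hilton–Milner forms of the Erdős matching theorem for vector spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F_1,\dots,\mathcal F_r$ be families of $k$-subspaces of $\mathbb F_q^n$ such that $\dim(F_1+\dots+F_r)\le d$ whenever $F_i\in\mathcal F_i$. For all $n,k,d,q$ and all $r\ge3$ we determine the maximum of $\min_i|\mathcal F_i|$ and all extremal configurations. The case of equal families with $d=rk-1$ is the vector-space Erdős matching conjecture, recently proved by Iarovikova and Kupavskii. We also prove the exact Hilton–Milner theorem for the matching problem for every $n$. The main tool is a shifting operation for families of subspaces. It also proves the Hansen–Johnsen–Ranestad conjecture on linear sections of Grassmannians.

## 1. Introduction

Let $V=\mathbb F_q^n$. We write ${n\brack k}$ for the Gaussian coefficient, $[x]_q=(q^x-1)/(q-1)$ and $[x]=\{1,\dots,x\}$. A *point* is a 1-subspace, and two subspaces *meet* if they share a point. A *matching* is a collection of subspaces whose sum is direct, and $\nu(\mathcal F)$ is the largest size of a matching in $\mathcal F$.

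Two natural families of $k$-subspaces have $\nu\le s$. The family $\mathcal A$ consists of all $k$-subspaces of a fixed $((s+1)k-1)$-space. The family $\mathcal B=\mathcal B(W)$ consists of all $k$-subspaces meeting a fixed $s$-space $W$.

### Previous results

Feng, Shangguan, Yang and Zhang [5] conjectured that, for $n\ge(s+1)k$, the condition $\nu(\mathcal F)\le s$ implies $|\mathcal F|\le\max\{|\mathcal A|,|\mathcal B|\}$. They proved this for $k=2$, for $n=(s+1)k$, and for $n\ge(2s+1)k-s+1$. Iarovikova and Kupavskii [12] proved the whole conjecture, including the equality cases, by spread approximation.

The Hilton–Milner problem asks for the largest family with $\nu\le s$ that lies in no $\mathcal B(W)$. The case $s=1$ is treated in [1]. For $s\ge2$ the exact answer was found in [5] for $n\ge(2s+1)k-s+3$. For $q\ge5$, the stability theorem [12, Theorem 7.1] bounds the answer to within a constant factor.

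More generally, call families $\mathcal F_1,\dots,\mathcal F_r$ of $k$-subspaces **$d$-bounded** if
$$\dim(F_1+\dots+F_r)\le d\qquad\text{for all }F_1\in\mathcal F_1,\dots,F_r\in\mathcal F_r .$$
For a single family of sets, the analogous condition is studied in [7]. For subspaces, the case $r=2$ is settled by Frankl and Wilson [8] and Tokushige [18]. The case of one family with $d=n-1$ is settled by Chowdhury and Patkós [4].

Recent product theorems for the dual intersection problem appear in [14, 17]. A product theorem whose optimum is a star gives the bound of Theorem 1 for its own parameters. For such parameters the family $\mathcal A_k$ below is necessarily optimal.

### New results

The nontrivial range is $k\le d<\min\{n,rk\}$. Throughout, put
$$s=r-1,\qquad t=rk-d,\qquad u=n-d,\qquad m=\lceil t/s\rceil,\qquad w_a=ra-t .$$
For $m\le a\le k$ and a subspace $W$ of dimension $w_a$, let
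$$\mathcal A_a=\mathcal A_a(W)=\{F:\dim F=k,\ \dim(F\cap W)\ge a\}.$$
Since $w_a+r(k-a)=d$, any $r$ members of $\mathcal A_a(W)$ span at most $d$ dimensions.

**Theorem 1.** *Let $r\ge3$ and $k\le d<\min\{n,rk\}$, and let $q$ be any prime power. If $\mathcal F_1,\dots,\mathcal F_r$ are $d$-bounded, then*
$$\min_i|\mathcal F_i|\le M:=\max\{|\mathcal A_m|,|\mathcal A_k|\}.$$
*Equality holds if and only if $\mathcal F_1=\dots=\mathcal F_r=\mathcal A_a(W)$ for some $W$ and some $a\in\{m,k\}$ with $|\mathcal A_a|=M$.*

For $t=1$ we have $\mathcal A_m=\mathcal B$ and $\mathcal A_k=\mathcal A$. Thus Theorem 1 extends the theorem of [12] in two directions.

* The families may differ. For $t=1$ this proves the vector-space analogue of the rainbow matching conjecture (see [11]).
* The bound $d$ is arbitrary. On taking annihilators, this determines the largest $r$-wise $u$-intersecting families of subspaces for all parameters.

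To state the second result, fix an $(s-1)$-space $U$, and in $V/U$ fix a point $I$ inside a $(k+1)$-space $Y$. Let $\mathcal H=\mathcal H(n,k,s)$ consist of all $k$-subspaces that meet $U$, together with all other $k$-subspaces whose image $\bar F$ in $V/U$ satisfies
$$\bar F\subseteq Y,\qquad\text{or}\qquad I\subseteq\bar F\text{ and }\dim(\bar F\cap Y)\ge2 .$$
For $k=3$, define $\mathcal H'$ in the same way, using the condition $\dim(\bar F\cap Y')\ge2$ for a fixed 3-space $Y'$. These are the families of [5]. They have $\nu\le s$, they lie in no $\mathcal B(W)$, and $|\mathcal H'|=|\mathcal H|$.

**Theorem 2.** *Let $k,s\ge2$ and $n\ge(s+1)k$, and let $q$ be any prime power. Suppose that $\nu(\mathcal F)\le s$ and that $\mathcal F\not\subseteq\mathcal B(W)$ for every $s$-space $W$.*

1. *If $n\le(s+1)k+s-1$, then $|\mathcal F|\le|\mathcal A|$, with equality exactly when $\mathcal F\cong\mathcal A$.*
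2. *If $n\ge(s+1)k+s$, then $|\mathcal F|\le|\mathcal H|$. Equality holds exactly when $\mathcal F\cong\mathcal H$, or $k=3$ and $\mathcal F\cong\mathcal H'$, or $(n,k,s)=(8,2,2)$ and $\mathcal F\cong\mathcal A$.*

This lowers the threshold $(2s+1)k-s+3$ of [5] to the best possible value $(s+1)k+s$. Part 1 follows from [12] except when $n=(s+1)k+s-1$.

The method also gives the following.

**Theorem 3.** *Among all linear subspaces of Plücker space of a given dimension, the maximum number of $\mathbb F_q$-points of the Grassmannian is attained by one that cuts out a union of Schubert varieties of a fixed flag.*

Equivalently, the higher weights of Grassmann codes are computed by Schubert unions. This is Conjecture 5.4 of Hansen, Johnsen and Ranestad [10]. The case $k=2$ is proved in [9].

**Sources of the method.** Passing to initial forms in the exterior algebra, and realising combinatorial shifting as a degeneration, are known ideas [3, 13, 15, 16]. The new observation is Lemma 4: degenerating one coordinate at a time never decreases the number of $\mathbb F_q$-points. Section 3 is a $q$-weighted form of Frankl's lattice-path method [6]. The induction and the degree bound in Section 5 follow [2, 5]. We do not use the results of [12].

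## 2. Shifting

Fix a basis $e_1,\dots,e_n$ of $V$ and put $V_w=\langle e_1,\dots,e_w\rangle$. For a $k$-subspace $F$, let $\omega_F\in\Lambda^kV$ be the wedge product of a basis of $F$. For a subspace $L\subseteq\Lambda^kV$, put
$$X(L)=\{F:\omega_F\in L\}.$$

For $k$-sets $S,T\subseteq[n]$, write $T\preceq S$ if $|T\cap[w]|\ge|S\cap[w]|$ for all $w$. A family $\mathcal G$ of $k$-sets is *shifted* if it is closed downwards under $\preceq$. Let $L(\mathcal G)$ be the span of the monomials $e_S=\bigwedge_{i\in S}e_i$ with $S\in\mathcal G$. For $S=\{x_1<\dots<x_k\}$ put
$$\operatorname{wt}(S)=q^{\sum_i(x_i-i)},\qquad \operatorname{wt}(\mathcal G)=\sum_{S\in\mathcal G}\operatorname{wt}(S).$$

The *pivot set* $P(F)$ is defined by $|P(F)\cap[w]|=\dim(F\cap V_w)$ for all $w$. By echelon form, exactly $\operatorname{wt}(S)$ subspaces have pivot set $S$. For each of them, $\omega_F$ involves $e_S$ and involves only monomials $e_T$ with $T\preceq S$. Hence, for shifted $\mathcal G$,
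$$X(L(\mathcal G))=\{F:P(F)\in\mathcal G\},\qquad |X(L(\mathcal G))|=\operatorname{wt}(\mathcal G).\tag{1}$$
This set is a union of Schubert varieties.

Fix $j$ and write $e=e_j$. Let $H$ be the span of the other basis vectors, and let $\pi:V\to H$ be the projection along $e$. We have $\Lambda^kV=\Lambda^kH\oplus(e\wedge\Lambda^{k-1}H)$. Let $L^0$ be the projection of $L$ to $\Lambda^kH$, and define
$$L^1=\{z\in\Lambda^{k-1}H:e\wedge z\in L\},\qquad C_jL=L^0\oplus(e\wedge L^1).$$
Then $\dim C_jL=\dim L$. The *fibre* over a $k$-subspace $E\subseteq H$ is the set of $k$-subspaces $F$ with $\pi F=E$.

**Lemma 4.** *The families $X(L)$ and $X(C_jL)$ have the same members containing $e$. In each fibre, $X(L)$ has either no members or exactly as many as $X(C_jL)$. In particular, $|X(L)|\le|X(C_jL)|$.*

*Proof.* The first statement is immediate from the definition of $L^1$. The fibre over $E$ consists of the graphs $\{x+\psi(x)e:x\in E\}$ with $\psi\in E^*$. Such a graph has Plücker vector
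$$\omega_E+e\wedge\iota_\psi\omega_E ,$$
where $\iota$ denotes contraction. Suppose one of these vectors lies in $L$. Then $\omega_E\in L^0$, and the $\psi$ that give members of $X(L)$ form a coset of
$$K=\{\psi\in E^*:\iota_\psi\omega_E\in L^1\}.$$
The $\psi$ that give members of $X(C_jL)$ form $K$ itself. ∎

Call $(L_1,\dots,L_r)$ *null* if
$$\iota_{\xi_1}x_1\wedge\dots\wedge\iota_{\xi_r}x_r=0\tag{2}$$
whenever $x_i\in L_i$, $\xi_i\in\Lambda^{j_i}V^*$ and $j_1+\dots+j_r=t-1$.

**Lemma 5.** *The Plücker spans of $d$-bounded families form a null tuple. If $(L_i)$ is null, then the families $X(L_i)$ are $d$-bounded. Nullity is preserved when the same element of $GL(V)$, or the same $C_j$, is applied to every $L_i$.*

*Proof.* The contractions of $\omega_F$ by $\Lambda^jV^*$ fill $\Lambda^{k-j}F$. Also, $\dim\sum F_i>d$ exactly when $\bigcup F_i$ contains $d+1=rk-(t-1)$ independent vectors. So $\dim\sum F_i\le d$ exactly when all instances of (2) with $x_i=\omega_{F_i}$ hold. Since (2) is multilinear, the first two statements follow. Invariance under $GL(V)$ is clear.

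For $C_j$, grade $\Lambda V$ by degree in $e_j$. Then $C_jL_i$ is spanned by the lowest nonzero homogeneous components $x_i'$ of the nonzero elements $x_i\in L_i$. We may take each $\xi_i$ to be a monomial in the dual basis, so that $\iota_{\xi_i}$ is a homogeneous operator. Then $\bigwedge_i\iota_{\xi_i}x_i'$ is a homogeneous component of the left side of (2), and so it vanishes. ∎

**Proposition 6.** *Given $L_1,\dots,L_r$, there is a finite sequence of operations, each an element of $GL(V)$ or some $C_j$, that takes every $L_i$ to $L(\mathcal G_i)$ with $\mathcal G_i$ shifted.*

*Proof.* The space $C_jL$ is graded by degree in $e_j$, and it remains graded by degree in any other $e_i$ for which $L$ was graded. So after applying $C_1,\dots,C_n$, every space is spanned by monomials.

Let $i<j$, and let $g$ send $e_j$ to $e_j+e_i$ and fix the other basis vectors. If $j\in S$ and $i\notin S$, then $ge_S=e_S\pm e_{S'}$, where $S'=(S\setminus\{j\})\cup\{i\}$. All other monomials are fixed by $g$.

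It follows that $C_jgL(\mathcal G)$ contains every fixed monomial of $L(\mathcal G)$. For each remaining $S\in\mathcal G$ it contains $e_{S'}$, and it also contains $e_S$ if $S'\in\mathcal G$. Comparing dimensions gives $C_jgL(\mathcal G)=L(\mathcal G')$, where $\mathcal G'$ is the usual $(i,j)$-shift of $\mathcal G$.

A shift that changes a family decreases the sum of all elements of all its sets. So finitely many simultaneous shifts make all the families shifted. ∎

The operations preserve $\dim L$ and never decrease $|X(L)|$. Together with (1), this **proves Theorem 3**.

For the equality cases we need to reverse the operations. Put $\Lambda_a(W)=\Lambda^aW\wedge\Lambda^{k-a}V$. Applying (1) in a basis adapted to $W$ gives $X(\Lambda_a(W))=\mathcal A_a(W)$.

**Lemma 7.** *If $C_jL=\Lambda_a(W)$ and $|X(L)|=|X(C_jL)|$, then $L=\Lambda_a(W')$ for some $W'$ with $\dim W'=\dim W$.*

*Proof.* By Lemma 4, $X(L)$ and $\mathcal A_a(W)$ have equally many members in every fibre.

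Suppose first that $e\in W$. Then $L^0$ is spanned by the $\omega_E$ with $E\subseteq H$ and $\dim(E\cap W)\ge a$. The whole fibre over such an $E$ lies in $\mathcal A_a(W)$, and hence in $X(L)$. So $L^0\subseteq L$, and $L=C_jL$.

Now suppose that $e\notin W$. For $\psi\in H^*$, let $g_\psi$ fix $e$ and send $x\in H$ to $x+\psi(x)e$. We have $C_jg_\psi=C_j=C_jC_j$, and some $g_\psi$ maps $W$ to $\pi W$. Hence $C_jL=\Lambda_a(\pi W)$, and we may assume $W\subseteq H$.

Choose a basis $b_1,\dots,b_{n-1}$ of $H$ whose first $w$ vectors span $W$. Then $L^0$ and $L^1$ are spanned by the monomials $b_S$, of degrees $k$ and $k-1$ respectively, with $|S\cap[w]|\ge a$. For each $E\in\mathcal A_a(W)$ with $E\subseteq H$, choose $\psi_E\in E^*$ such that
$$\omega_E+e\wedge\iota_{\psi_E}\omega_E\in L .$$
Write $\psi_S$ for $\psi_E$ when $\omega_E=b_S$.

Let $S=R\cup\{x\}$ and $S'=R\cup\{y\}$ be distinct $k$-sets that both meet $[w]$ in exactly $a$ elements. Take $E$ with $\omega_E=b_R\wedge(b_x+b_y)$. Subtracting the three relations gives
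$$\iota_{\psi_E}\omega_E-\iota_{\psi_S}(b_R\wedge b_x)-\iota_{\psi_{S'}}(b_R\wedge b_y)\in L^1 .$$
For $i\in R\cap[w]$, the coefficients of $b_{S\setminus\{i\}}$ and $b_{S'\setminus\{i\}}$ in this element must vanish. Therefore $\psi_S(b_i)=\psi_E(b_i)=\psi_{S'}(b_i)$.

For fixed $i\le w$, the $k$-sets that contain $i$ and meet $[w]$ in exactly $a$ elements are connected by such exchanges. So there is one $\psi\in H^*$ with $\psi(b_i)=\psi_S(b_i)$ for all these pairs $(i,S)$. It follows that $\iota_\psi b_S\equiv\iota_{\psi_S}b_S\pmod{L^1}$ for every monomial $b_S\in L^0$. Thus $g_\psi C_jL\subseteq L$, and comparing dimensions gives $L=\Lambda_a(g_\psi W)$. ∎

## 3. Weighted lattice paths

From now on $r\ge3$, so $s\ge2$. Identify a $k$-set $S$ with the path
$$f_S(w)=t+w-r|S\cap[w]|=w+r|S\setminus[w]|-d,\qquad 0\le w\le n .$$
It starts at $t>0$ and ends at $u>0$. It steps down by $s$ at the elements of $S$ and up by $1$ elsewhere. So every negative value is followed later by a zero. Zeros can occur only at the positions $w_a$ with $m\le a\le k$.

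Let $Z_a$ be the set of paths with $f_S(w_a)=0$, and put $p_a=\operatorname{wt}(Z_a)$. A path in $Z_a$ splits at $w_a$ into two words. The *left part* has $a$ down-steps and $sa-t$ up-steps. The *right part* has $k-a$ down-steps and $u+s(k-a)$ up-steps.

We use three classes of paths.

* A path is *simple* if it is nonpositive at no more than one position. A simple path is nonnegative everywhere.
* $D$ is the set of paths that take a value $\le-s$.
* A word is *high* if each of its down-steps is followed, within the word, by no more up-steps than down-steps. Let $Q_a\subseteq Z_a$ be the set of paths whose left and right parts are both high.

### 3.1. Structure

**Lemma 8.** *Let $\mathcal G_1,\dots,\mathcal G_r$ be shifted, with $|S_1\cup\dots\cup S_r|\le d$ for all $S_i\in\mathcal G_i$.*

(a) *For all $S_i\in\mathcal G_i$ there is a $w$ with $\sum_if_{S_i}(w)\le0$.*

(b) *If every $\mathcal G_i$ contains a simple path, then there is an $a$ such that $\mathcal G_i\subseteq Z_a\cup D$ for all $i$.*

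(c) *If every $\mathcal G_i$ contains a path from $Q_a$, then $|T\cap[w_a]|\ge a$ for all $T\in\bigcup_i\mathcal G_i$.*

*Proof.* (a) Suppose not. Then $w+\sum_i|S_i\setminus[w]|>d$ for all $w$. Form a bipartite graph by joining each pair $(i,x)$ with $x\in S_i$ to every $y\in[x]$. Given a vertex cover, take the largest $w$ such that it contains $[w]$. It must then contain all pairs $(i,x)$ with $x>w$, so it has more than $d$ vertices. By König's theorem the graph has $d+1$ disjoint edges.

Let $T_i$ be the set of elements matched to pairs $(i,x)$. Then $|T_i\setminus[w]|\le|S_i\setminus[w]|$ for all $w$. Adding the smallest missing elements to $T_i$ therefore gives a $k$-set $T_i'\preceq S_i$. So $T_i'\in\mathcal G_i$ and $|\bigcup T_i'|>d$, a contradiction.

(b) Choose simple paths $S_i\in\mathcal G_i$. By (a) they have a common zero $w_a$, and they are at least $1$ everywhere else. Replace $S_i$ by any $T\in\mathcal G_i$ and apply (a) again. If the resulting $w$ differs from $w_a$, then $f_T(w)\le-s$. If $w=w_a$, then $f_T(w_a)$ is a nonpositive multiple of $r$. In both cases $T\in Z_a\cup D$.

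(c) Suppose that $|T\cap[w_a]|<a$, so $f_T(w_a)>0$. For $S\in Q_a$ put $g=sf_S+f_T$. This function is positive at $0$, $w_a$ and $n$. At an up-step of $S$ it increases by $0$ or $r$. At a down-step of $S$ it decreases by at least $s^2-1\ge r$.

Consider either part of $S$. Before the first down-step of that part, $g$ is at least its value at the start of the part. At any later position, the rest of the part has no more up-steps than down-steps, so $g$ is at least its value at the end of the part. Hence $g>0$ everywhere.

If $T\in\mathcal G_i$, choose $S_l\in\mathcal G_l\cap Q_a$ for each $l\ne i$. Averaging the $s$ resulting functions $g$ gives $f_T+\sum_{l\ne i}f_{S_l}>0$ everywhere, contrary to (a). ∎

### 3.2. Weights

Put
$$\phi(x)=\prod_{i=1}^x(1-q^{-i}),\qquad \gamma(x,y)=\frac{\phi(x+y)}{\phi(x)\phi(y)},\qquad\text{so that}\quad {x+y\brack x}=q^{xy}\gamma(x,y).$$
The function $\gamma$ is symmetric and nondecreasing in each variable. It satisfies $\gamma(x,0)=1$ and $\gamma(1,1)\le\frac32$. Moreover,
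$$\frac{1-q^{-y}}{\phi(x)}\le\gamma(x,y)\le\frac1{\phi(x)},\qquad \frac1{\phi(1)}\le2,\quad\frac1{\phi(2)}\le\frac83,\quad\frac1{\phi(x)}<\frac72 .\tag{3}$$
The last bound uses $\prod_{i\ge1}(1-2^{-i})=0.2887\ldots$

The weight of a word is $q$ raised to the number of pairs consisting of an up-step and a later down-step. A *random word* with prescribed numbers of steps is chosen with probability proportional to its weight. In a random path from $Z_a$, the left and right parts are independent random words, because the pairs with one step in each part contribute a constant factor.

**Lemma 9.** *Consider a random word with $A$ down-steps and $B$ up-steps.*

(a) *The probability that the $x$-th down-step is followed by at least $y$ up-steps is at most $q^{-xy}\gamma(x,A-x)$.*

(b) *The word is high with probability at least $3/8$.*

*Proof.* (a) We may assume $y\le B$. The word is distributed as the pivot set of a uniformly random $A$-subspace $F$ of $\mathbb F_q^{A+B}$. The event says that $\dim(F\cap V_{x+B-y})\ge x$. The expected number of $x$-subspaces of this intersection is
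$$\frac{{A\brack x}{x+B-y\brack x}}{{A+B\brack x}}=q^{-xy}\,\frac{\gamma(x,A-x)\,\gamma(x,B-y)}{\gamma(x,A+B-x)}\le q^{-xy}\gamma(x,A-x).$$

(b) By (a), the word fails to be high with probability at most
$$\sum_{x=1}^A2^{-x(A-x+1)}\gamma(x,A-x).$$
For $A=0,1,2$ this is at most $0,\frac12,\frac58$ respectively. For $A\ge3$, separating the terms $x=1$ and $x=A$ bounds it by $3\cdot2^{-A}+(A-2)4^{2-A}\le\frac58$. ∎

Define $\varepsilon_1=\frac13$ if $s=2$ and $\varepsilon_1=\frac12$ if $s\ge3$. Further, put
$$\varepsilon_2=\tfrac7{16},\qquad\varepsilon_3=\tfrac9{32},\qquad\varepsilon_a=2^{1-a}\quad(a\ge4).$$
Note that $\sum_{a\ge2}\varepsilon_a=\frac{31}{32}$.

**Lemma 10.**

(a) *The non-simple paths whose last zero is $w_a$ have total weight at most $\varepsilon_ap_a$.*

(b) $\operatorname{wt}(D)\le\sum_{a=m+1}^k4^{-a}p_a$.

(c) $\operatorname{wt}(Z_a\setminus Q_a)\le\frac{55}{64}p_a$.

*Proof.* (a) Such a path has a nonpositive value before $w_a$. We bound the probability of this event in $Z_a$.

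By Lemma 9(a), the left part ends with an up-step with probability at most $2^{-a}$. Condition instead on its ending with a down-step. An earlier nonpositive value then forces a zero $w_b$ with $b<a$. In that case the $b$-th down-step is followed by at least $s(a-b)$ up-steps of the left part. Apply Lemma 9(a) to the left part with its last step removed. The conditional probability is at most
$$\delta_a=\sum_{b=1}^{a-1}4^{-b(a-b)}\gamma(b,a-1-b).$$
We have $\delta_1=0$, $\delta_2=\frac14$ and $\delta_3\le\frac5{32}$. For $a\ge4$,
$$\delta_a\le3\cdot4^{1-a}+(a-3)4^{5-2a}\le2^{-a}.$$
The total probability is at most $1-(1-2^{-a})(1-\delta_a)$. This proves the claim except when $a=1$ and $s=2$. In that case the left part has at most one up-step, and the probability is at most $1/(q+1)\le\frac13$.

(b) Take a path in $D$, and let $w_a$ be the first zero after a value $\le-s$. A down-step from a negative value lands below $-s$, so the left part ends with $s$ up-steps. This is impossible for $a=m$, since $sm-t<s$. For $a>m$ it has probability at most $q^{-sa}\le4^{-a}$, by Lemma 9(a).

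(c) By independence and Lemma 9(b), both parts are high with probability at least $9/64$. ∎

Finally, counting the two parts gives
$$p_a=q^{\eta_a}\alpha_a\beta_a,\tag{4}$$
where
$$\eta_a=k(n-k)-a\bigl(u+s(k-a)\bigr),\qquad \alpha_a=\gamma(a,sa-t),\qquad\beta_a=\gamma\bigl(k-a,\,u+s(k-a)\bigr).$$

## 4. Proof of Theorem 1

Clearly $p_m,p_k\le M$. Since $\alpha_a$ is nondecreasing and $\beta_a$ is nonincreasing in $a$, we get $M\ge q^{\eta_m}\beta_a$ and $M\ge q^{\eta_k}\alpha_a$ for every $a$. Also, $\eta_a$ is quadratic in $a$ with leading coefficient $s$, so
$$\eta_a\le\max\{\eta_m,\eta_k\}-s(a-m)(k-a).$$
Therefore
$$p_a\le q^{-s(a-m)(k-a)}\max\{\alpha_a,\beta_a\}\,M\le\tfrac78M\qquad(m<a<k).\tag{5}$$
In particular, Lemma 10(b) gives $\operatorname{wt}(D)\le M/12$.

Next, the non-simple paths have total weight less than $M$. By Lemma 10(a), it suffices to check that $\Sigma=\sum_{a=m}^k\varepsilon_ap_a/M$ is less than $1$.

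* If $m\ge2$, then $\Sigma\le\frac{31}{32}$.
* If $m=1$ and $k\le2$, then $\Sigma\le\frac12+\frac7{16}<1$.
* If $m=1$ and $k=3$, then (5) gives $p_2\le\frac83\,2^{-s}M$. So $\Sigma\le\frac13+\frac7{24}+\frac9{32}<1$ for $s=2$, and $\Sigma\le\frac12+\frac7{48}+\frac9{32}<1$ for $s\ge3$.
* If $m=1$ and $k\ge4$, then (5) gives $p_a\le M/4$ for $1<a<k$. So $\Sigma\le\frac12+\frac14+\frac18<1$.

Now let $\mathcal F_1,\dots,\mathcal F_r$ be $d$-bounded with $|\mathcal F_i|\ge M$ for all $i$. We show that they have the form stated in the theorem. Apply Proposition 6 to their Plücker spans. By Lemmas 4 and 5 and by (1), the resulting shifted families $\mathcal G_i$ have weight at least $M$ and satisfy the hypothesis of Lemma 8.

Each $\mathcal G_i$ contains a simple path. By Lemma 8(b), there is an $a$ with $\mathcal G_i\subseteq Z_a\cup D$ for all $i$. Since $\frac78+\frac1{12}<1$, inequality (5) forces $a\in\{m,k\}$. Since $\frac{55}{64}+\frac1{12}<1$, Lemma 10(c) shows that every $\mathcal G_i$ contains a path from $Q_a$. By Lemma 8(c),
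$$\mathcal G_i\subseteq\{S:|S\cap[w_a]|\ge a\}.$$
The right side has weight $|\mathcal A_a|\le M$. So the inclusion is an equality, $|\mathcal A_a|=M$, and every family in the shifting process has size exactly $M$. Applying Lemma 7 backwards along the process gives $\mathcal F_i=\mathcal A_a(W_i)$ for some $w_a$-spaces $W_i$.

It remains to show that the $W_i$ coincide. Suppose, say, that $W_1\ne W_r$. Choose $a$ vectors from each of $W_1,\dots,W_r$ in turn. Start with a vector outside $W_r$, and always choose a vector outside the current span when possible.

We claim that the final span has dimension greater than $w_a$. Otherwise, since $ra>w_a$, some choice failed to enlarge the span. From then on the span equals some $W_i$, so the last choice failed as well. The span then equals $W_r$, contrary to the first choice.

Hence there are $a$-subspaces of the $W_i$ whose sum has dimension at least $w_a+1$. They extend to members $F_i\in\mathcal A_a(W_i)$ with
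$$\dim\sum F_i\ge\min\{n,\ w_a+1+r(k-a)\}=d+1,$$
a contradiction. ∎

## 5. Proof of Theorem 2

Here $r=s+1$, $t=m=1$ and $n=rk-1+u$. Put
$$N=n-k=sk-1+u,\qquad\sigma={n-1\brack k-1}=q^{(k-1)N}\gamma(k-1,N).$$
The two parts of the theorem correspond to $u\le s$ and $u\ge s+1$.

We use the following theorem [1, Theorem 1.4]. *Let $k\ge3$ and $n'\ge2k+2$. A family of pairwise meeting $k$-subspaces of $\mathbb F_q^{n'}$ with no common point has size at most $|\mathcal H(n',k,1)|$. Equality holds only for $\mathcal H(n',k,1)$ and, when $k=3$, for $\mathcal H'(n',3,1)$.* The same holds for $k=2$, since such a family then lies in a 3-space.

### 5.1. Comparing sizes

**Lemma 11.** *Let $k,s\ge2$.*

(a) *If $u<s$, then $|\mathcal A|>|\mathcal B|$. If $u\ge s$, then $|\mathcal A|,|\mathcal B|\le[s]_q\sigma$.*

(b) *If $u=s$, then $|\mathcal A|>q^{s-1}\sigma\ge|\mathcal H|$.*

(c) *If $u\ge s+1$, then $|\mathcal H|>q^{s-2}\sigma$. Also $|\mathcal H|>|\mathcal A|$, except that $|\mathcal H|=|\mathcal A|$ for $(n,k,s)=(8,2,2)$.*

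*Proof.* By (3), $\gamma(k,sk-1)\ge1/\phi(k-1)>\gamma(k-1,N)$. Also $\gamma(k,sk-1)\le\gamma(k-1,N)/(1-q^{-k})$. Since $|\mathcal A|=q^{k(sk-1)}\gamma(k,sk-1)$, we obtain
$$1<\frac{|\mathcal A|}{q^{\,s-1-(k-1)(u-s)}\,\sigma}\le\frac1{1-q^{-2}}.\tag{6}$$
Together with $|\mathcal B|\le[s]_q\sigma$, this gives (a) and the first inequality of (b).

The members of $\mathcal H$ that do not meet $U$ number at most
$$q^{k(s-1)}\Bigl([k]_q{n-s-1\brack k-2}+q^k\Bigr)\le q^{ks+1}{n-s-1\brack k-2}\le q^{2s+k-1-N}\sigma .$$
For $u=s$ the last exponent is $s+k-sk\le0$. So $|\mathcal H|\le([s-1]_q+1)\sigma\le q^{s-1}\sigma$, which proves (b).

For (c), count the subspaces that meet $U$ in exactly one point:
$$|\mathcal H|>[s-1]_q\,q^{(k-1)N}\gamma(k-1,N-s+2).$$
If $s\ge3$, then by (3) and (6) the right side is at least
$$q^{s-2}(1+q^{-1})(1-q^{-4})\sigma\ge\frac{q^{s-2}\sigma}{1-q^{-2}}\ge|\mathcal A|.$$
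If $s=2$, the right side equals $\sigma$, which exceeds $|\mathcal A|$ by (6) unless $k=2$ and $u=3$. In that case $n=8$ and $|\mathcal H|=[7]_q+q^2[3]_q={5\brack2}=|\mathcal A|$. ∎

The family $\mathcal A$ lies in no $\mathcal B(W)$, because $(s+1)k-1-s\ge k$. So for $u<s$, Theorem 2 follows from Theorem 1 and Lemma 11(a).

From now on let $u\ge s$, and put $M'=\max\{|\mathcal A|,|\mathcal H|\}$. By Lemma 11,
$$M'>q^{2s-1-u}\sigma.\tag{7}$$
By the same lemma, it suffices to prove the following statement, which we do by induction on $s$.

> If $\nu(\mathcal F)\le s$ and $|\mathcal F|\ge M'$, then $\mathcal F$ lies in some $\mathcal B(W)$ or is isomorphic to $\mathcal A$, $\mathcal H$ or $\mathcal H'$.

### 5.2. Reducible and irreducible families

Call a family with $\nu\le s$ *reducible* if some point lies in the sum of each of its matchings of size $s$. Otherwise call it *irreducible*.

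**Lemma 12.** *A reducible family $\mathcal F$ with $|\mathcal F|\ge M'$ lies in some $\mathcal B(W)$ or is isomorphic to $\mathcal H$ or $\mathcal H'$.*

*Proof.* Let $I$ be such a point. Let $\bar{\mathcal F}$ consist of the images in $V/I$ of the members not containing $I$. Then $\nu(\bar{\mathcal F})\le s-1$. If all members of $\bar{\mathcal F}$ meet one $(s-1)$-space, then $\mathcal F$ lies in some $\mathcal B(W)$.

Otherwise $|\bar{\mathcal F}|\le|\mathcal H(n-1,k,s-1)|$, with equality only for the corresponding $\mathcal H$ or $\mathcal H'$. For $s=2$ this is the quoted theorem, since $n-1\ge3k\ge2k+2$. For $s\ge3$ it is the induction hypothesis, since $n-1>sk+(s-1)$. The strict inequality excludes the exceptional triple.

Each member of $\bar{\mathcal F}$ has $q^k$ lifts. Hence
$$|\mathcal F|\le\sigma+q^k|\mathcal H(n-1,k,s-1)|=|\mathcal H|\le M'.$$
Equality must hold throughout. So $\mathcal F$ consists of all $k$-subspaces through $I$ and all lifts of an extremal $\bar{\mathcal F}$, as required. ∎

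Now let $\mathcal F$ be irreducible. For each point $I$ there is a matching of size $s$ whose sum avoids $I$, and every member through $I$ meets that sum. So every point lies in at most
$$\Delta:=[sk]_q{n-2\brack k-2}=\frac{[sk]_q[k-1]_q}{[n-1]_q}\,\sigma<\frac{[k-1]_q}{q^{k-2}}\,q^{-u}\sigma\tag{8}$$
members. The factor $[k-1]_q/q^{k-2}$ is less than $2$, and equals $1$ when $k=2$. Thus (7) gives $\Delta<2q^{1-2s}M'$. Since $u\ge s\ge2$, it follows that
$$q\Delta<\sigma,\qquad[s]_q\Delta<\tfrac34M',\qquad[s-1]_q\Delta<\tfrac14M'.\tag{9}$$

The next lemma uses Theorem 1 for distinct families.

**Lemma 13.** *If $\mathcal F$ is irreducible and all its members meet a fixed $(s+1)$-space $Y$, then $|\mathcal F|<M'$.*

*Proof.* For $k=2$, (7) and (8) give $|\mathcal F|\le[s+1]_q\Delta<q^{s+1}q^{1-2s}M'\le M'$.

Let $k\ge3$. For a point $I\subseteq Y$, let $\mathcal F_I$ consist of the images in $V/Y$ of the members $F$ with $F\cap Y=I$. If $I_1,\dots,I_r$ span $Y$, then $\mathcal F_{I_1},\dots,\mathcal F_{I_r}$ are $(r(k-1)-1)$-bounded. Indeed, a direct sum of images would lift to a matching of size $r$ in $\mathcal F$.

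These are families of $(k-1)$-subspaces of an $(n-r)$-space, and the parameter $u$ is unchanged. By Theorem 1 and Lemma 11(a), one of them has size at most
$$\mu=[s]_q{n-s-2\brack k-2}.$$
Hence the points $I$ with $|\mathcal F_I|>\mu$ lie in a hyperplane $W$ of $Y$.

At most $[s]_q\Delta$ members meet $W$. Every other member meets $Y$ in exactly one of the $q^s$ points outside $W$. Each image has $q^{s(k-1)}$ lifts through a given such point. So the other members number at most
$$q^{sk}\mu\le q^{2s}[s]_q{n-2\brack k-2}=\frac{q^{2s}}{[sk]_q}\,[s]_q\Delta\le\tfrac13[s]_q\Delta .$$
By (9), $|\mathcal F|\le\frac43[s]_q\Delta<M'$. ∎

**Lemma 14.** *Suppose that $(L,\dots,L)$ is null, $X(L)$ is irreducible and $|X(L)|\ge M'$. Then $X(C_jL)$ is irreducible.*

*Proof.* Suppose not. By Lemmas 4 and 5, Lemma 12 applies to $X(C_jL)$.

First suppose that $X(C_jL)\subseteq\mathcal B(W)$. By Lemma 4, every member of $X(L)$ contains $e_j$ or shares a fibre with a member of $\mathcal B(W)$. So every member of $X(L)$ meets $W+\langle e_j\rangle$. This contradicts Lemma 13.

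Otherwise $X(C_jL)$ is isomorphic to $\mathcal H$ or $\mathcal H'$. Then $|X(L)|=|X(C_jL)|$, so the two families have equally many members in every fibre. Also, $X(C_jL)$ contains all $\sigma$ subspaces through some point $I$. If $I=\langle e_j\rangle$, then so does $X(L)$, contrary to (9).

If $I\ne\langle e_j\rangle$, consider the $k$-subspaces that contain one of the $q$ points of $I+\langle e_j\rangle$ other than $\langle e_j\rangle$. This collection is a union of whole fibres and of subspaces containing $e_j$. So $X(L)$ has at least $\sigma$ members in it. This gives $\sigma\le q\Delta$, again contrary to (9). ∎

### 5.3. Completion of the proof

By Lemma 12, it remains to show that an irreducible family $\mathcal F$ with $|\mathcal F|\ge M'$ is isomorphic to $\mathcal A$.

Let $L$ be its Plücker span. Then $X(L)\supseteq\mathcal F$ has $\nu\le s$ by Lemma 5 and is also irreducible. Proposition 6 and Lemma 14 give a shifted family $\mathcal G$ with $\operatorname{wt}(\mathcal G)\ge M'$ such that $X(L(\mathcal G))$ is irreducible. Lemma 8 applies to $r$ copies of $\mathcal G$.

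We have $p_k=|\mathcal A|\le M'$. For $2\le a<k$, use (4), (7), the bound $\beta_a\le\gamma(k-1,N)$, and the identity
$$\eta_a-(k-1)N-(2s-1-u)=-(a-2)(u-s)-s(a-1)(k-a).$$
They give
$$p_a\le\frac{q^{-s(a-1)(k-a)}}{\phi(a)}\,M'\le\begin{cases}\frac23M'&\text{if }k=3,\\[2pt]\frac14M'&\text{if }k\ge4.\end{cases}\tag{10}$$
In particular, $\operatorname{wt}(D)\le M'/12$ by Lemma 10(b).

Since $w_1=s$, a subspace with pivot set in $Z_1$ meets $V_s$. So $\operatorname{wt}(\mathcal G\cap Z_1)\le[s]_q\Delta<\frac34M'$. A non-simple path whose last zero is $w_1$ has a down-step in $[s-1]$. So the paths of this kind in $\mathcal G$ have weight at most $[s-1]_q\Delta<\frac14M'$.

By Lemma 10(a) and (10), the total weight of the non-simple paths in $\mathcal G$, divided by $M'$, is at most
$$\tfrac14+\tfrac7{16}\quad(k=2),\qquad\tfrac14+\tfrac7{24}+\tfrac9{32}\quad(k=3),\qquad\tfrac14+\tfrac14+\tfrac18\quad(k\ge4).$$
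Each of these is less than $1$, so $\mathcal G$ contains a simple path. By Lemma 8(b), $\mathcal G\subseteq Z_a\cup D$ for some $a$.

If $a<k$, then $\operatorname{wt}(\mathcal G)\le(\frac34+\frac1{12})M'<M'$, which is false. So $a=k$. Since $\frac{55}{64}+\frac1{12}<1$, the family $\mathcal G$ contains a path from $Q_k$. By Lemma 8(c), every member of $\mathcal G$ lies in $[(s+1)k-1]$. Hence
$$M'\le|\mathcal F|\le\operatorname{wt}(\mathcal G)\le|\mathcal A|\le M'.$$
So $\mathcal G$ consists of all $k$-subsets of $[(s+1)k-1]$, and no step of the shifting process changed the size. Lemma 7 now gives $\mathcal F\cong\mathcal A$. ∎
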